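\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{Tournaments, Spread Families, and the \\ Inapproximability of NC-Teaching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\eset}{\emptyset}
\newcommand{\seq}{\subseteq}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\NCTD}{\mathrm{NCTD}}
\newcommand{\ANCTD}{\mathrm{ANCTD}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\ZPP}{\mathrm{ZPP}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\maketitle

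\begin{abstract}
No-clash teaching (NC-teaching) needs the fewest examples among all
collusion-free models of teaching, and its advantage can be large. Simon
used tournaments to obtain classes $\cC$ of NC-teaching dimension $1$ on
which recursive teaching needs $\Omega(\log|\cC|)$ examples. We show that
essentially the same gap arises for \emph{every} efficiently computable
collusion-free teacher. Unless $\NP=\ZPP$, no polynomial-time algorithm can
distinguish classes that are NC-teachable with one positive example per
concept from classes for which every NC-teacher spends
$\Omega(\log|\cC|/\log\log|\cC|)$ examples on a constant fraction of the
concepts. Simple halving teaches any class with $\log|\cC|$ examples per
concept. Our result therefore determines the approximability of the
NC-teaching dimension up to a factor of order $\log\log|\cC|$. The
reduction plants a label-cover instance in a noisy random tournament. Its
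analysis uses spread families to turn an arbitrary cheap NC-teacher into
small game trees, from which a good labeling can be decoded.
\end{abstract}

\section{Introduction}

In machine teaching, a learner identifies a concept from a few examples
that a helpful teacher has selected. To keep the two parties from using the
examples as a private code, Goldman and Mathias~\cite{GM1996} required that
further correctly labeled examples never make the learner abandon the
target. Kirkpatrick, Simon and Zilles~\cite{KSZ2019,FKSSZ2023} showed that
this amounts to a condition on pairs: no two concepts may agree on the
union of their teaching sets. The least number of examples per concept for
which this can be arranged is the no-clash teaching dimension, NCTD. It
lower-bounds the teaching dimension of every collusion-free model.

Simon~\cite{S2022a} showed how much can be gained in this way. A tournament
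on $n$ vertices induces a class of $n$ concepts with NCTD $1$. For a random
tournament, the recursive teaching dimension (RTD, see~\cite{ZLHZ2011}) of
this class is $\log n-O(\log\log n)$, close to the maximum possible value
$\log n$. Explicit tournaments are treated in~\cite{S2022b}. Moreover, the
largest classes of NCTD $1$ over a given domain can be described completely
in terms of tournaments~\cite{S2022a}.

\smallskip\noindent
These results raise the following questions:
\begin{itemize}
\item
Is the logarithmic gap a weakness of recursive teaching in particular, or
is it shared by every collusion-free teacher that can be computed
efficiently?
\item
Can classes of small NCTD be recognized, at least approximately, when they
are not of maximum size?
\end{itemize}
We show that, up to a factor of order $\log\log|\cC|$, the gap is
unavoidable and approximate recognition is intractable. We first discuss
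earlier work.

\subsection{The Complexity of NC-Teaching}

Computing NCTD exactly is NP-hard, and so is deciding whether it equals
$1$~\cite{KSZ2019,FKSSZ2023}. Later work has concentrated on classes defined
by graphs, for which exact algorithms, running-time lower bounds and
combinatorial bounds are known~\cite{CCMR2024,GKMR2025,BKM2026,KK2026}.
Hardness of exact computation leaves open whether, for example, a class of
NCTD $1$ can always be taught efficiently with ten examples per concept. We
are not aware of an earlier result that excludes a constant-factor
approximation.

The teaching sets of two concepts share the task of separating them. A
lower bound must therefore exclude every way of dividing this task, and the
tournament classes show that a good division can reduce the cost from
logarithmic to constant. This is the main difficulty in proving a gap.

\subsection{Methods and their Origins}

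In our classes, every concept owns one instance for each label of a
label-cover problem. Most pairs of concepts are separated as in the
tournament classes of~\cite{S2022a}. A sparse random set of pairs tests the
label-cover constraints by means of a random set and its complement, a
device that goes back to the set-cover reduction of Lund and
Yannakakis~\cite{LY1994}. A satisfying labeling then yields a teacher who
shows each concept one of its own instances.

A general teacher may also use instances owned by other concepts, and may
select them after seeing all our random choices. If these selections are
well spread, we find a clash. Otherwise we branch on the popular
selections, which leads to a small game tree for each constraint. The trees
are so small that they behave on a fresh random vector much as they do on
the actual concepts. One such vector, shared by all constraints, yields a
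good labeling.

Spread families are familiar from the work of Alweiss, Lovett, Wu and
Zhang on sunflowers~\cite{ALWZ2021}. Our greedy removal of popular sets is
related to the spread approximations of Kupavskii and
Zakharov~\cite{KZ2024}. Branching on popular selections resembles the
heavy-query method of Impagliazzo and Rudich~\cite{IR1989}, and the passage
to a fresh vector is an Occam argument~\cite{BEHW1987}.

\subsection{Structure of the Paper}

Section~\ref{sec:facts} collects the definitions and the published results
that we use. Section~\ref{sec:classes} states the main theorem and describes
the reduction. Assuming $\NP\neq\ZPP$, we obtain:
\begin{itemize}
\item
The cases $\NCTD(\cC)=1$ and
$\NCTD(\cC)=\Omega(\log|\cC|/\log\log|\cC|)$ cannot be distinguished in
polynomial time.
\item
The same order of inapproximability holds for the positive and the average
version of NCTD.
\item
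Every polynomial-time collusion-free teacher needs
$\Omega(\log|\cC|/\log\log|\cC|)$ examples on infinitely many classes of
NCTD~$1$.
\end{itemize}
Section~\ref{sec:spread} proves the lower bound on which these statements
rest. Two limitations remain: the reduction is randomized, and the bound
falls short of the halving bound by a factor of order $\log\log|\cC|$. We
return to them in Section~\ref{sec:open}.

\section{Definitions, Notations and Facts} \label{sec:facts}

A concept class $\cC$ is a set of functions from a finite domain $\cX$ to
$\{0,1\}$. The elements of $\cX$ are called instances. As an input to an
algorithm, $\cC$ is given by its full $|\cC|\times|\cX|$ table of values. We
write $\log$ for the logarithm to base $2$.

\begin{definition}[NC-teaching~\cite{KSZ2019}]
Let $T$ assign a set $T(C)\seq\cX$ to every $C\in\cC$. Distinct concepts
$C,C'$ \emph{clash} if they agree on $T(C)\cup T(C')$. If no two concepts
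clash, then $T$ is an \emph{NC-teacher}. Its \emph{order} is
$\max_C|T(C)|$. It is \emph{positive} if $C(x)=1$ whenever $x\in T(C)$.
\begin{enumerate}
\item $\NCTD(\cC)$ is the least order of an NC-teacher.
\item $\NCTD^+(\cC)$ is the least order of a positive NC-teacher.
\item $\ANCTD(\cC)$ is the least average of $|T(C)|$ over $C\in\cC$ attained
by an NC-teacher.
\end{enumerate}
\end{definition}

Clearly $\ANCTD\le\NCTD\le\NCTD^+$. Every collusion-free teacher is an
NC-teacher: given the union of the labeled teaching sets of two clashing
concepts, the learner would have to output both of them.

\begin{remark}[Halving] \label{rem:halving}
An NC-teacher of order at most $\log|\cC|$ can be computed in polynomial
time. Choose an instance that splits the class, add it to the teaching sets
of all concepts in the smaller part, and recurse on both parts. Any two
concepts are separated by the instance that first splits them, and a
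concept receives an instance only when its part shrinks by a factor of at
least $2$. In particular, NCTD can be approximated within a factor
$\log|\cC|$.
\end{remark}

\begin{definition}[Label cover]
A \emph{label-cover instance} $\cL$ consists of a bipartite multigraph
$(U,V,E)$ without isolated vertices, a label set $\Sigma$, and a map
$\pi_e:\Sigma\to\Sigma$ for every $e\in E$. A labeling
$f:U\cup V\to\Sigma$ \emph{satisfies} an edge $e=(u,v)$, where $u\in U$ and
$v\in V$, if $\pi_e(f(u))=f(v)$. The largest fraction of edges satisfied by
a labeling is denoted by $\val(\cL)$. We say that $\cL$ has \emph{size} $n$
if $|U|+|V|$, $|E|$ and $|\Sigma|$ are all at most $n$.
\end{definition}

\noindent
The following theorem of Dinur and Steurer builds on~\cite{MR2010}.

\begin{theorem}[\cite{DS2014}] \label{th:ds}
For every constant $c>0$, it is NP-hard to distinguish label-cover
instances of size $n$ with $\val(\cL)=1$ from those with
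$\val(\cL)\le(\log n)^{-c}$.
\end{theorem}

\noindent
We also need Janson's version of Suen's inequality.

\begin{theorem}[\cite{J1998}] \label{th:suen}
Let $(I_i)$ be a finite family of indicator variables. Let $\sim$ be a graph
on the index set such that any two disjoint subfamilies with no edge
between them are independent of each other. Put
\[
\mu=\sum_i\mathbb{E}[I_i],\qquad
\Delta=\sum_{\{i,j\}:\,i\sim j}\mathbb{E}[I_iI_j],\qquad
\delta=\max_i\sum_{j\sim i}\mathbb{E}[I_j] .
\]
Then
\[
\Pr\Big[\sum_iI_i=0\Big]\le
\exp\Big(-\min\Big\{\frac{\mu^2}{8\Delta},\frac{\mu}{6\delta},
\frac{\mu}{2}\Big\}\Big) .
\]
\end{theorem}

Finally, we use two standard tail bounds~\cite{H1963}. Let $Y$ be a sum of
at most $M$ independent indicators, or a hypergeometric variable with at
most $M$ draws. Then
\begin{equation} \label{eq:tails}
\Pr[Y\ge y]\le e^{-y/6}\ \mbox{ for } y\ge2\mathbb{E}[Y],
\qquad
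\Pr[Y\ge\mathbb{E}[Y]+\gamma M]\le e^{-2\gamma^2M}\ \mbox{ for }\gamma>0 .
\end{equation}

\section{Results on Concept Classes Induced by Label Cover}
\label{sec:classes}

Put
\[
h(x)=\frac{\log x}{400\log\log x} .
\]
Our main result reads as follows.

\begin{theorem} \label{th:main}
Unless $\NP=\ZPP$, no polynomial-time algorithm distinguishes between the
following two cases for all sufficiently large concept classes $\cC$:
\begin{description}
\item[(Yes)] $\NCTD(\cC)=\NCTD^+(\cC)=1$.
\item[(No)] Every NC-teacher for $\cC$ assigns more than $h(|\cC|)$
instances to more than a quarter of the concepts.
\end{description}
\end{theorem}

We describe the reduction in Section~\ref{subsec:construction}. In
Section~\ref{subsec:gap}, we deduce Theorem~\ref{th:main} and its
consequences from a lower bound whose proof occupies
Section~\ref{sec:spread}.

\subsection{Noisy Tournaments with Planted Tests}
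\label{subsec:construction}

Let $\cL$ be a label-cover instance of size $n$. Throughout, $n$ is a
sufficiently large power of $2$, and all asymptotic notation refers to
$n\to\infty$, uniformly in $\cL$. We set
\begin{equation} \label{eq:parameters}
\ell=\log n,\qquad
k=\Big\lfloor\frac{\ell}{25\log\ell}\Big\rfloor,\qquad
\eta=n^{-6},\qquad N=n^{12} .
\end{equation}
Every vertex $w\in U\cup V$ receives its own \emph{team} $P_w$ of
$\deg(w)N$ \emph{players}. The set $P$ of all players satisfies
\begin{equation} \label{eq:players}
n^{12}\le|P|=2|E|N\le2n^{13} .
\end{equation}
We make the following random choices, all independently.
\begin{enumerate}
\item
We choose a uniformly random tournament on $P$. It is recorded by bits
$t(r,q)$, for $r\neq q$, with $t(r,q)+t(q,r)=1$.
\item
For all distinct $r,q\in P$ and all $a\in\Sigma$, we choose a uniformly
random bit $\xi(r,a,q)$.
\item
For every $u\in U$, $v\in V$, $p\in P_u$ and $q\in P_v$, we choose a
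uniformly random set $A_{pq}\seq\Sigma$ and a \emph{status} for the pair
$\{p,q\}$. For each edge $e$ joining $u$ and $v$, the status is
\emph{$e$-test} with probability $\eta$. With the remaining probability,
which is at least $1-n\eta$, it is \emph{ordinary}.
\end{enumerate}
All other pairs of distinct players are ordinary.

\begin{definition}[Concept class induced by $\cL$]
The class $\cC[\cL]=\{C_q:q\in P\}$ has domain $P\times\Sigma$. The player
$r$ is the \emph{owner} of the instances $(r,a)$. For all $a\in\Sigma$, we
define:
\begin{itemize}
\item $C_q(q,a)=1$.
\item If $\{r,q\}$ is ordinary, then $C_q(r,a)=t(r,q)\,\xi(r,a,q)$.
\item If $\{p,q\}$ is an $e$-test, with $e=(u,v)$, $p\in P_u$ and
$q\in P_v$, then
\[
C_q(p,a)=1\iff\pi_e(a)\in A_{pq},\qquad
C_p(q,a)=1\iff a\notin A_{pq} .
\]
\end{itemize}
\end{definition}

With a single label, no tests and $\xi\equiv1$, this is the class of $|P|$
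concepts that a tournament induces in~\cite{S2022a}.

\begin{lemma} \label{lem:complete}
For every outcome of the random choices, the concepts $C_q$ are pairwise
distinct. If $\val(\cL)=1$, then $\cC[\cL]$ has a positive NC-teacher of
order $1$.
\end{lemma}

\begin{proof}
Let $\{p,q\}$ be ordinary, say with $t(p,q)=0$. Then $C_p$ and $C_q$ differ
on every instance owned by $p$. Now let $\{p,q\}$ be an $e$-test with
$e=(u,v)$, $p\in P_u$ and $q\in P_v$, and let $b=\pi_e(a)$. Exactly one of
$C_q(p,a)$ and $C_p(q,b)$ is $0$, so the two concepts differ on $(p,a)$ or
on $(q,b)$. This proves distinctness.

If $f$ satisfies every edge, put $T(C_q)=\{(q,f(w))\}$ for $q\in P_w$. This
teacher is positive, and the two observations above exclude all clashes.
\end{proof}

\subsection{The Gap and its Consequences} \label{subsec:gap}

\begin{theorem} \label{th:sound}
Suppose that $\val(\cL)\le\ell^{-2}$. With probability $1-o(1)$, every
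NC-teacher for $\cC[\cL]$ assigns more than $k$ instances to more than a
quarter of the concepts.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming
Theorem~\ref{th:sound}]
Apply Theorem~\ref{th:ds} with $c=3$ and round $n$ up to a power of $2$.
It is then NP-hard to distinguish $\val(\cL)=1$ from
$\val(\cL)\le\ell^{-2}$. Instances of bounded size can be decided directly.
The table of $\cC=\cC[\cL]$ can be sampled in polynomial time, and
(\ref{eq:parameters}) and~(\ref{eq:players}) give $k\ge h(|\cC|)$.

If $\val(\cL)=1$, then (Yes) always holds, by Lemma~\ref{lem:complete}. If
$\val(\cL)\le\ell^{-2}$, then (No) holds with probability $1-o(1)$. A
polynomial-time distinguisher would therefore give
$\NP\seq\mathrm{coRP}$, which implies $\NP=\ZPP$.
\end{proof}

\begin{corollary} \label{cor:approx}
Unless $\NP=\ZPP$, none of $\NCTD$, $\NCTD^+$ and $\ANCTD$ can be
approximated in polynomial time within a factor $h(|\cC|)/4$ on all
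sufficiently large classes.
\end{corollary}

\begin{proof}
All three parameters are at most $1$ in case (Yes), and they exceed
$h(|\cC|)/4$ in case (No).
\end{proof}

By Remark~\ref{rem:halving}, the bound for NCTD is optimal up to a factor
of order $\log\log|\cC|$. The next corollary shows that the separation
in~\cite{S2022a} persists, up to the same factor, when recursive teaching is
replaced by any efficient method.

\begin{corollary} \label{cor:models}
Assume $\NP\neq\ZPP$. Consider any polynomial-time algorithm that computes
a collusion-free teacher for every concept class. There are infinitely many
classes $\cC$ with $\NCTD(\cC)=1$ on which the computed teacher has order
greater than $h(|\cC|)$.
\end{corollary}

\begin{proof}
The computed teacher is an NC-teacher, so its order exceeds $h(|\cC|)$ in
case (No). If the assertion failed, comparing the order with $h(|\cC|)$
would distinguish (Yes) from (No) for all sufficiently large classes.
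\end{proof}

\section{No-Clash Teaching Sets and their Relation to Spread Families}
\label{sec:spread}

This section proves Theorem~\ref{th:sound}. In
Sections~\ref{subsec:pairing} and~\ref{subsec:forests}, we establish two
properties that the random choices have with high probability. Neither
property refers to a teacher. In Section~\ref{subsec:decoding}, we use them
to decode a labeling from any teacher that is cheap on most concepts. We
need three more parameters:
\[
s=2k,\qquad \kappa=\ell^4,\qquad m=n^8 .
\]
By~(\ref{eq:parameters}), we have
\begin{equation} \label{eq:estimates}
s\le\ell,\qquad 4^{2s}\le n,\qquad \kappa^s\le n^{1/3},\qquad
2\ell^{12s}\le2n^{24/25}\le n .
\end{equation}

\subsection{Spread Families and Clashes} \label{subsec:pairing}

A \emph{coordinate} is a player $r$ or an instance $(r,a)$. In both cases
its owner is $r$. The \emph{row} $z_q$ of a player $q$ assigns a bit to
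every coordinate not owned by $q$:
\[
z_q(r)=t(r,q),\qquad z_q(r,a)=\xi(r,a,q) .
\]
A \emph{literal} is a pair $(y,\varepsilon)$ of a coordinate and a bit, and
its owner is the owner of $y$. A \emph{token} is a literal or a label from
$\Sigma$. There are fewer than $n^{15}$ tokens, and hence at most $n^{15s}$
token sets of size at most $s$. A token set $J$ is \emph{consistent} if no
two of its literals have the same coordinate. We write
$\Lambda(J)=J\cap\Sigma$ for its set of labels.

\begin{definition}
A player $q$ \emph{meets} a literal $(y,\varepsilon)$ with owner $r$ if
$q\neq r$ and $z_q(y)=\varepsilon$ and, in case $y=r$, the pair $\{r,q\}$
is ordinary. A player meets a token set if it meets all literals in that
set.
\end{definition}

A fixed player meets a fixed literal of another owner with probability at
least $1/4$.

\begin{definition}
An indexed family of sets $(K_p)_{p\in F}$ is \emph{$\theta$-spread} if
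every nonempty set $g$ is contained in $K_p$ for at most
$\theta^{-|g|}|F|$ indices $p\in F$.
\end{definition}

The sets $K_p$ may be empty or coincide. The empty family is
$\theta$-spread.

\begin{lemma} \label{lem:cover}
Let $(K_p)_{p\in F}$ be a family of token sets with $F\seq P$. There is a
collection $\cG$ of nonempty sets, each contained in some $K_p$, such that
\[
\sum_{g\in\cG}(4\kappa)^{-|g|}\le1+\ln|P|
\]
and such that $(K_p)_{p\in R}$ is $4\kappa$-spread, where the
\emph{remainder} $R$ consists of those $p\in F$ for which $K_p$ contains no
member of $\cG$.
\end{lemma}

\begin{proof}
Start with $R=F$. While some nonempty $g$ violates the spread condition on
$R$, add $g$ to $\cG$ and delete all $p$ with $g\seq K_p$ from $R$. This
step multiplies $|R|$ by at most $\exp(-(4\kappa)^{-|g|})$. Since $R$ is
nonempty before the last step, the earlier steps contribute at most
$\ln|P|$ to the sum. The last step contributes at most $1$.
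\end{proof}

The next lemma is our source of clashes. It holds simultaneously for all
choices of token sets, so these sets may depend on the random choices.

\begin{lemma} \label{lem:pairing}
With probability $1-o(1)$, the following holds. Let $e=(u,v)\in E$, and let
$\alpha,\beta$ be token sets with $\Lambda(\alpha)\cap\Lambda(\beta)=\eset$.
Let $F\seq P_u$ and $F'\seq P_v$ have size at least $n^9$. For each
$p\in F\cup F'$, let $J_p$ be a consistent set of at most $s$ tokens that
contains no literal owned by $p$. Suppose that
\begin{itemize}
\item $\alpha\seq J_p$ for all $p\in F$, and the sets $K_p=J_p\sm\alpha$,
$p\in F$, form a $4\kappa$-spread family;
\item $\beta\seq J_q$ for all $q\in F'$, and the sets $K_q=J_q\sm\beta$,
$q\in F'$, form a $4\kappa$-spread family.
\end{itemize}
Then there are $p\in F$ and $q\in F'$ such that
\begin{equation} \label{eq:event}
\begin{gathered}
q\mbox{ meets }K_p,\qquad p\mbox{ meets }K_q,\qquad
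\{p,q\}\mbox{ is an $e$-test},\\
\Lambda(J_p)\seq A_{pq},\qquad\Lambda(J_q)\cap A_{pq}=\eset .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: passing to subfamilies.} Given data as in the lemma, we claim
that there are $G\seq F$ and $G'\seq F'$ such that
\begin{enumerate}
\item[(a)] $|G|=|G'|=m$, and both $(K_p)_{p\in G}$ and $(K_q)_{q\in G'}$
are $\kappa$-spread;
\item[(b)] no literal in any $K_p$ with $p\in G\cup G'$ has its owner in
$G\cup G'$.
\end{enumerate}
Choose independent, uniformly random subsets of size $2m$ from $F$ and from
$F'$. Fix one of the two sides and a nonempty set $g$ contained in one of
its sets $K_p$. The expected number of chosen players on this side with
$g\seq K_p$ is at most $2m(4\kappa)^{-|g|}\le m\kappa^{-|g|}/2$. By
(\ref{eq:tails}) and~(\ref{eq:estimates}), the number exceeds
$m\kappa^{-|g|}$ with probability at most
$\exp(-m\kappa^{-s}/6)\le\exp(-n^7)$. There are at most $2^s|P|$ cases to
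consider, so with probability $1-o(1)$ this happens in none of them.

Call a chosen player $p$ \emph{bad} if some literal in $K_p$ is owned by a
chosen player. Such an owner is different from $p$. The expected number of
bad players is therefore at most $4m\cdot s\cdot2m/n^9=o(m)$. Hence some
choice satisfies all the above counting bounds and has at most $m$ bad
players. Delete them and retain exactly $m$ players on each side. This
gives (a) and (b).

By a \emph{configuration} we mean data
$(e,\alpha,\beta,G,G',(J_p)_{p\in G\cup G'})$ that can arise in this way.
This notion does not depend on the random choices defining $\cC[\cL]$. The
number of configurations is at most
\begin{equation} \label{eq:configurations}
n\cdot\big(|P|\,n^{15s}\big)^{2m+2}=\exp\big(O(m\ell^2)\big) .
\end{equation}
We now fix one and bound the probability that no pair in $G\times G'$
satisfies~(\ref{eq:event}).

\smallskip\noindent
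\emph{Step 2: the events and their dependencies.} Call $(p,q)\in G\times G'$
\emph{eligible} if $\Lambda(J_p)\cap\Lambda(J_q)=\eset$. A common label of
$J_p$ and $J_q$ cannot lie in both $\alpha$ and $\beta$, so it lies in $K_p$
or in $K_q$. For fixed $q$, at most $sm/\kappa$ of the sets $K_p$ contain a
label of $J_q$, and the symmetric bound holds for fixed $p$. Thus at least
$m^2(1-2s/\kappa)\ge m^2/2$ pairs are eligible.

For an eligible pair, let $B_{pq}$ be the event~(\ref{eq:event}). It is a
conjunction of conditions on the following blocks of random variables:
\begin{itemize}
\item the status of $\{p,q\}$ together with $A_{pq}$;
\item for each coordinate $y$ occurring in $K_p$, a block indexed by
$(y,q)$, which consists of $\xi(r,a,q)$ if $y=(r,a)$, and of $t(r,q)$ and
the status of $\{r,q\}$ if $y=r$;
\item for each coordinate $y$ occurring in $K_q$, the corresponding block
indexed by $(y,p)$.
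\end{itemize}
By (b), all owners $r$ lie outside $G\cup G'$. Therefore all distinct
blocks that occur in the configuration are mutually independent. Each
literal is met with probability at least $1/4$, and each label condition
holds with probability $1/2$. It follows that
\[
\Pr[B_{pq}]\ge\rho:=\eta\,4^{-2s}\ge n^{-7} .
\]
Let $I_{pq}$ be the indicator of the event that $B_{pq}$ occurs and that an
additional independent coin, with success probability $\rho/\Pr[B_{pq}]$,
succeeds. Then $\mathbb{E}[I_{pq}]=\rho$.

Join distinct eligible pairs $(p,q)$ and $(p',q)$ if some coordinate occurs
in both $K_p$ and $K_{p'}$. Join $(p,q)$ and $(p,q')$ under the symmetric
condition. Pairs that are not joined use disjoint sets of blocks, so
Theorem~\ref{th:suen} applies to this graph.

\smallskip\noindent
\emph{Step 3: the estimate.} We have $\mu\ge\rho m^2/2$. Each coordinate
gives rise to two literals. By (a), it therefore occurs in at most
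$2m/\kappa$ sets on either side, and
\[
\delta\le4s\rho m/\kappa .
\]
Consider joined pairs $(p,q)$ and $(p',q)$. If $K_p$ and $K_{p'}$ prescribe
different bits for some coordinate, then $I_{pq}I_{p'q}=0$. Otherwise
$K_p\cap K_{p'}\neq\eset$, and every shared block carries the same condition
in both events. Hence
$\mathbb{E}[I_{pq}I_{p'q}]\le\rho^2\,4^{|K_p\cap K_{p'}|}$. By (a),
\[
\sum_{p'\in G:\,K_p\cap K_{p'}\neq\eset}4^{|K_p\cap K_{p'}|}
\le\sum_{\eset\neq g\seq K_p}4^{|g|}\kappa^{-|g|}m
\le m\big((1+4/\kappa)^s-1\big)\le\frac{8sm}{\kappa} .
\]
The same holds on the other side, so $\Delta\le8s\rho^2m^3/\kappa$. Since
$\rho m\ge n\ge\kappa$, we obtain
\[
\frac{\mu^2}{8\Delta}\ge\frac{m\kappa}{256s},\qquad
\frac{\mu}{6\delta}\ge\frac{m\kappa}{48s},\qquad
\frac{\mu}{2}\ge\frac{m\kappa}{4} .
\]
By Theorem~\ref{th:suen}, the probability that no $B_{pq}$ occurs is at most
$\exp(-m\ell^3/256)$. A union bound over the configurations,
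using~(\ref{eq:configurations}), completes the proof.
\end{proof}

\subsection{Small Game Trees and Random Rows} \label{subsec:forests}

\begin{definition}[Forest]
A \emph{forest} consists of one rooted tree with at most $n$ nodes for every
edge $e=(u,v)\in E$. Each node of this tree carries a pair $(\alpha,\beta)$
of token sets of size at most $s$, called its \emph{$u$-component} and its
\emph{$v$-component}. Each node is either marked \emph{final} or
\emph{assigned} to one of $u$ and $v$.
\end{definition}

A node is described by its parent, its marking and its two components.
Hence the number of forests is $\exp(O(n^2\ell^2))\le2^{n^3}$. Given a
forest, let $O$ be the set of owners of the literals that occur in it. Then
\begin{equation} \label{eq:owners}
|O|\le2sn^2 .
\end{equation}
An \emph{$O$-row} is an assignment $z$ of bits to all coordinates with owner
in $O$. A literal $(y,\varepsilon)$ with owner in $O$ is \emph{true under
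$z$} if $z(y)=\varepsilon$. For $q\notin O$, we denote by $z_q|_O$ the
$O$-row obtained by restricting $z_q$.

We think of each tree as a game between the two endpoints of its edge. The
next definition says that a vertex can always make its move, using only
true literals and a short list of labels that is the same in all its games.

\begin{definition} \label{def:serves}
Fix a forest, an $O$-row $z$ and a vertex $w$. A set $L\seq\Sigma$ with
$|L|\le k$ \emph{serves $w$ under $z$} if, for every edge $e$ incident to
$w$, there is a token set $J$ with the following properties.
\begin{enumerate}
\item[(i)]
All literals in $J$ have their owners in $O$ and are true under $z$.
Moreover, $\Lambda(J)\seq\pi_e(L)$ if $w\in U$, and $\Lambda(J)\seq L$ if
$w\in V$.
\item[(ii)]
Suppose that a node in the tree of $e$ is assigned to $w$, that its
$w$-component is contained in $J$, and that all literals in both of its
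components are true under $z$. Then the node has a child whose
$w$-component is contained in $J$.
\end{enumerate}
Let $Z_w$ be the set of $O$-rows under which some set serves $w$. Let
$\zeta_w$ be the probability that a uniformly random $O$-row belongs to
$Z_w$.
\end{definition}

Note that $O$, $Z_w$ and $\zeta_w$ are determined by $\cL$ and the forest.

\begin{lemma} \label{lem:sampling}
With probability $1-o(1)$, both of the following hold.
\begin{enumerate}
\item Every player belongs to at most $2n^8$ test pairs.
\item For every forest and every vertex $w$,
\[
\big|\{q\in P_w\sm O:\ z_q|_O\in Z_w\}\big|\le(\zeta_w+1/20)\,|P_w| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex has at most $n$ incident edges, and a team has at most $nN$
players. The expected number of tests containing a given player is thus at
most $\eta n^2N=n^8$. The first assertion follows from~(\ref{eq:tails}) and
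a union bound over $P$.

Now fix a forest and a vertex $w$. The rows $z_q|_O$ with $q\in P_w\sm O$
are independent and uniformly distributed, because they are made of
distinct bits $\xi(r,a,q)$ and of the orientations of distinct pairs between
$O$ and its complement. By~(\ref{eq:tails}), the displayed inequality fails
with probability at most $\exp(-N/200)$. There are at most $n2^{n^3}$ choices
of the forest and the vertex, and $N=n^{12}$.
\end{proof}

\subsection{From Teachers to Labelings} \label{subsec:decoding}

\begin{proof}[Proof of Theorem~\ref{th:sound}]
Fix an outcome of the random choices for which the conclusions of
Lemmas~\ref{lem:pairing} and~\ref{lem:sampling} hold. Let $T$ be an
NC-teacher for $\cC[\cL]$. Call a player $p$ \emph{cheap} if
$|T(C_p)|\le k$, and suppose that at least three quarters of all players
are cheap. We will show that $\val(\cL)>\ell^{-2}$.

\smallskip\noindent
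\emph{Step 1: signatures.} Let $e=(u,v)$ be an edge and let
$p\in P_u\cup P_v$ be cheap. Its \emph{signature} $J_e(p)$ consists of the
tokens contributed by the instances of $T(C_p)$, as follows.
\begin{itemize}
\item An instance $(p,a)$ contributes the label $\pi_e(a)$ if $p\in P_u$,
and the label $a$ if $p\in P_v$.
\item An instance $(r,a)$ for which $\{r,p\}$ is ordinary contributes the
literals $(r,z_p(r))$ and $((r,a),z_p(r,a))$.
\item An instance $(r,a)$ for which $\{r,p\}$ is a test contributes the
literals $(r,1)$ and $((r,a),C_p(r,a))$.
\end{itemize}
The signature is consistent, has at most $s$ tokens, and contains no literal
owned by $p$.

In the last two cases, the product of the two prescribed bits is
$C_p(r,a)$. If a player $q$ meets both literals, then $\{r,q\}$ is ordinary
and $C_q(r,a)$ equals the same product. Thus a player $q$ who meets $J_e(p)$
has $C_q=C_p$ on all instances of $T(C_p)$ that are not owned by $p$.
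Together with the definition of a test, this shows that the concepts of
cheap players $p\in P_u$ and $q\in P_v$ clash whenever
\begin{equation} \label{eq:clash}
\begin{gathered}
q\mbox{ meets }J_e(p),\qquad p\mbox{ meets }J_e(q),\qquad
\{p,q\}\mbox{ is an $e$-test},\\
\Lambda(J_e(p))\seq A_{pq},\qquad\Lambda(J_e(q))\cap A_{pq}=\eset .
\end{gathered}
\end{equation}

\smallskip\noindent
\emph{Step 2: the trees.} For every edge $e=(u,v)$, we grow a tree $\cT_e$
from a root that carries $(\eset,\eset)$. Consider a node that carries
$(\alpha,\beta)$. If $\Lambda(\alpha)\cap\Lambda(\beta)\neq\eset$, the node
is final and gets no children. Otherwise put
\begin{align*}
F&=\{p\in P_u:\ p\mbox{ is cheap},\ \alpha\seq J_e(p),\
p\mbox{ meets }\beta\},\\
F'&=\{q\in P_v:\ q\mbox{ is cheap},\ \beta\seq J_e(q),\
q\mbox{ meets }\alpha\} .
\end{align*}
Apply Lemma~\ref{lem:cover} to $(J_e(p)\sm\alpha)_{p\in F}$ and to
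$(J_e(q)\sm\beta)_{q\in F'}$. Let $\cG,\cG'$ be the resulting collections
and let $R,R'$ be the remainders.

If both $R$ and $R'$ had at least $n^9$ members, Lemma~\ref{lem:pairing}
would provide $p\in R$ and $q\in R'$ satisfying~(\ref{eq:event}) for their
signatures. As $p$ also meets $\beta$ and $q$ also meets $\alpha$, they
would satisfy~(\ref{eq:clash}). This is impossible for an NC-teacher.

If $|R|<n^9$, assign the node to $u$, give it a child $(\alpha\cup g,\beta)$
for every $g\in\cG$, and call the members of $R$ \emph{dropped}. Otherwise
$|R'|<n^9$. In that case assign the node to $v$, give it a child
$(\alpha,\beta\cup g)$ for every $g\in\cG'$, and call the members of $R'$
dropped. Being dropped at one node has no effect on the construction at
other nodes.

\begin{claim} \label{cl:size}
The trees $\cT_e$, $e\in E$, form a forest.
\end{claim}

\begin{description}
\item[Proof of the Claim:]
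Every nonempty component is contained in a signature and thus has size at
most $s$. Passing to a child strictly enlarges a component, so the trees are
finite. Put $\lambda=8\kappa(1+\ln|P|)\le\ell^6$, and give a node that
carries $(\alpha,\beta)$ the weight $\lambda^{-|\alpha|-|\beta|}$. The sets
in $\cG$ are nonempty, so Lemma~\ref{lem:cover} yields
\[
\sum_{g\in\cG}\lambda^{-|g|}\le
\frac{1}{2(1+\ln|P|)}\sum_{g\in\cG}(4\kappa)^{-|g|}\le\frac12 ,
\]
and likewise for $\cG'$. Hence the children of a node have at most half its
weight in total, and the whole tree has weight at most $2$. Every node has
weight at least $\lambda^{-2s}$. By~(\ref{eq:estimates}), there are at most
$2\lambda^{2s}\le2\ell^{12s}\le n$ nodes.
\end{description}

\noindent
\emph{Step 3: most cheap players can play all their games.} From now on,
$O$, $Z_w$ and $\zeta_w$ refer to this forest. Call a player
\emph{exceptional} if it belongs to $O$, forms a test with a member of $O$,
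or is dropped at some node. By~(\ref{eq:owners}), Lemma~\ref{lem:sampling}
and Claim~\ref{cl:size}, the number of exceptional players is at most
\begin{equation} \label{eq:exceptional}
2sn^2+2sn^2\cdot2n^8+n^2\cdot n^9\le N/20 .
\end{equation}

\begin{claim} \label{cl:serves}
If $p\in P_w$ is cheap and not exceptional, then $z_p|_O\in Z_w$.
\end{claim}

\begin{description}
\item[Proof of the Claim:]
We show that $L=\{a:(p,a)\in T(C_p)\}$ serves $w$ under $z=z_p|_O$. Assume
$w\in U$; the other case is symmetric. For an edge $e$ incident to $w$, let
$J$ consist of the labels in $J_e(p)$ and of those literals in $J_e(p)$
whose owners lie in $O$. All pairs $\{r,p\}$ with $r\in O$ are ordinary.
Hence the literals in $J$ are true under $z$, and
Definition~\ref{def:serves}(i) holds.

For (ii), consider a node assigned to $w$ that carries $(\alpha,\beta)$,
where $\alpha\seq J$ and all literals are true under $z$. Since $p\notin O$
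and $p$ forms no test with a member of $O$, it meets $\beta$. Thus $p$
belongs to the set $F$ of this node. It was not dropped, so $J_e(p)$
contains some $g\in\cG$. The literals of $g$ occur in the forest and
therefore have their owners in $O$. It follows that $\alpha\cup g\seq J$,
as required.
\end{description}

Let $\phi_w$ be the fraction of players in $P_w$ that are not cheap.
Claim~\ref{cl:serves}, the bound~(\ref{eq:exceptional}), the inequality
$|P_w|\ge N$ and Lemma~\ref{lem:sampling} together give
\begin{equation} \label{eq:zeta}
\zeta_w\ge1-\phi_w-\frac1{10} .
\end{equation}

\smallskip\noindent
\emph{Step 4: decoding.} At most $|P|/4=|E|N/2$ players are not cheap. Since
$|P_w|=\deg(w)N$, we have
\[
\frac1{|E|}\sum_{(u,v)\in E}(\phi_u+\phi_v)
=\frac1{|E|N}\sum_w\phi_w|P_w|\le\frac12 .
\]
Call an edge $(u,v)$ \emph{good} for an $O$-row $z$ if $z\in Z_u\cap Z_v$.
By~(\ref{eq:zeta}), the expected fraction of good edges for a uniformly
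random $O$-row is at least $1-\frac12-\frac2{10}=\frac3{10}$. Fix a row $z$
that attains at least this fraction. For every $w$ with $z\in Z_w$, fix a
set $L_w$ that serves $w$ under $z$.

Let $e=(u,v)$ be good, and let $J$ and $J'$ be the token sets that
Definition~\ref{def:serves} provides for $u$ and $v$ at this edge. We walk
down from the root of $\cT_e$, maintaining $\alpha\seq J$ and
$\beta\seq J'$. By (i), all literals at the current node are true under
$z$. If the node is not final, it is assigned to $u$ or to $v$, and (ii)
provides a child that preserves the invariant, because the other component
does not change. The tree is finite, so the walk ends at a final node.
There
\[
\eset\neq\Lambda(\alpha)\cap\Lambda(\beta)\seq\pi_e(L_u)\cap L_v .
\]

Finally, choose $f(w)$ uniformly from $L_w$, independently for all $w$ for
which $L_w$ is defined and nonempty. Label the other vertices arbitrarily.
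Every good edge is satisfied with probability at least $1/k^2$. Consequently
\[
\val(\cL)\ge\frac{3}{10k^2}>\frac1{\ell^2} ,
\]
contrary to the hypothesis of the theorem.
\end{proof}

\section{Open Problems} \label{sec:open}

Unless $\NP=\ZPP$, the best polynomial-time approximation ratio for NCTD
lies between $\Omega(\log|\cC|/\log\log|\cC|)$ and $\log|\cC|$. Our loss
arises in Claim~\ref{cl:size}, where every token multiplies the size of a
tree by a polylogarithmic factor.

\begin{description}
\item[Open Problem 1:]
Is it hard to distinguish $\NCTD(\cC)=1$ from
$\NCTD(\cC)\ge c\log|\cC|$ for some constant $c>0$?
\end{description}

\medskip
Lemma~\ref{lem:pairing} is proved by a union bound over all configurations.
We know no explicit construction with this property.

\begin{description}
\item[Open Problem 2:]
Derive Theorem~\ref{th:main} from the weaker assumption
$\mathrm{P}\neq\NP$.
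\end{description}

\medskip
Our hard classes have no evident geometric or graph-theoretic structure. The
savings offered by NC-teaching may well be attainable for more structured
classes.

\begin{description}
\item[Open Problem 3:]
Find broad families of concept classes for which an NC-teacher of order
$O(\NCTD(\cC))$ can be computed in polynomial time, although the ratio of
RTD to NCTD is unbounded.
\end{description}

\end{document}
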